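\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathbb P}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\Hb}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Oc}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\crs}{\operatorname{cr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sEnd}{\mathcal E\mathit{nd}}
\newcommand{\sHom}{\mathcal H\mathit{om}}

\begin{document}

\title[Level crossings and classification of integrable matrices]{On the level crossings and the classification of integrable matrices of arbitrary type}
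\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 15A22, 15A27; Secondary: 14H70, 14P05, 81Q80}

\begin{abstract}
A Hermitian $N\times N$ pencil $H(u)=T+uV$ without constant symmetries is of Type $M$ if the pencils commuting with it span a space of dimension $N-M$ modulo scalar ones. Owusu, Wagh and Yuzbashyan proved that the levels of a Type 1 pencil must cross. For higher types, Owusu and Yuzbashyan proposed a formula for the number of crossings and a count of the parameters of a commuting family, on numerical evidence. We prove that a Type $M$ pencil without permanent degeneracies has at least $\lceil N/2\rceil-M$ and at most $\binom{N-1}{2}-M+1$ crossings. For $N\geq 2M-1$ and irreducible characteristic polynomial, the values which occur are exactly the integers between these bounds having their common parity. Hence crossings are forced by more than $N/2$ commuting pencils, and not by fewer. We also solve the commutation relations for real symmetric families of every type. For $N\geq 2M-1$, a generic family is determined, up to an explicit finite ambiguity, by $N+M-2$ exceptional points, which can be prescribed freely in the upper half-plane. This proves the proposed parameter count in that range. We show that it fails in general.
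\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent 1.1.\ {\bf Level crossings and integrals of motion.}
Let $H(u)=T+uV$ be a pencil of Hermitian $N\times N$ matrices, with $N\geq2$. For a typical pencil, no two eigenvalues meet as $u$ runs over the real line. This is the non-crossing rule of J.\,von Neumann and E.\,Wigner \cite{vNW29}. Exactly solvable Hamiltonians violate the rule, even after all $u$-independent symmetries have been split off. O.J.\,Heilmann and E.H.\,Lieb observed this for the Hubbard model \cite{HL71}, and the accepted explanation is the presence of integrals of motion depending on $u$, see \cite{YAS02}.

To test this explanation independently of any model, B.S.\,Shastry, H.K.\,Owusu, K.\,Wagh and E.A.\,Yuzbashyan developed a theory of \emph{integrable matrices} \cite{Sha05,OWY09,OY11,YS13}. Its setting is as follows. We say that $H$ is
\begin{itemize}
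\item \emph{admissible}, if $H(u)$ has simple spectrum for some real $u$, and only scalar matrices commute with both $T$ and $V$;
\item \emph{irreducible}, if the polynomial $\det(E-H(u))\in\C[u,E]$ is irreducible.
\end{itemize}
Irreducible pencils are admissible. For admissible $H$, let $\F(H)$ be the real vector space of Hermitian pencils which commute with $H(u)$ for all $u$. Its elements commute with each other, and we call it the \emph{family} of $H$. It contains $I$, $uI$ and $H$. The \emph{type} of $H$, and of its family, is the integer $M\in\{1,\dots,N-1\}$ defined by
\begin{equation}\label{type}
\dim\F(H)=N-M+2 .
\end{equation}
Thus a family of Type $M$ has $N-M$ independent members modulo $I$ and $uI$. Two problems lie at the basis of the theory.

\medskip
\noindent{\bf Crossing Problem: }{\it For which $N$ and $M$ must the levels of a Type $M$ pencil cross? How many crossings can there be?}

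\medskip
\noindent{\bf Classification Problem: }{\it Describe all real symmetric families of Type $M$, and find the number of parameters on which they depend.}

\medskip
\noindent 1.2.\ {\bf Known results, and the predictions of Owusu and Yuzbashyan.}
Families of Type 1 were constructed in \cite{Sha05} and parametrized in \cite{OWY09}. In a basis where $V=\diag(d_1,\dots,d_N)$, one has
\begin{equation}\label{type1}
T_{kl}=(d_k-d_l)S_{kl},\qquad S_{kl}=\frac{\gamma_k\gamma_l}{\varepsilon_k-\varepsilon_l},\qquad k\neq l .
\end{equation}
It is proved in \cite{OWY09} that a Type 1 pencil with $N\geq3$ has at least one and at most $\binom{N-1}2$ crossings; see also \cite{YS13}. The same paper exhibits $4\times4$ pencils of Type 2 with no crossing.

In \cite{OY11}, Owusu and Yuzbashyan parametrized Type 2, and gave an ansatz for Type $M\geq3$ with $2N+M-2$ parameters. From numerical experiments they drew two general conclusions.
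\begin{itemize}
\item[(OY1)] The number of crossings has the form $\binom{N-1}{2}-\widetilde M+1-2k$, with $k\geq0$, where $\widetilde M=M$ apart from rare exceptions.
\item[(OY2)] A generic family of Type $M\geq3$ depends on $2N+2M-5$ real parameters.
\end{itemize}
Both parameter counts are taken modulo the translations $u\mapsto u+c$. If (OY2) holds, the ansatz misses almost all families of Type $M\geq4$. In \cite{YSS16} this conclusion is still presented as one suggested by numerics and parameter counting.

\medskip
\noindent 1.3.\ {\bf Results.}
Let $\crs(H)$ be the number of crossings of $H$, counted with multiplicity on $\RP=\R\cup\{\infty\}$; see Section \ref{seclev}. If $V$ has simple spectrum, all crossings occur at finite values of $u$.

Our first result, Theorem \ref{thbounds}, states that every admissible pencil of Type $M$ satisfies
\begin{equation}\label{bounds}
\Big\lceil \frac N2\Big\rceil-M\ \leq\ \crs(H)\ \leq\ \binom{N-1}{2}-M+1 .
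\end{equation}
The formula (OY1) holds with $\widetilde M-1$ equal to the arithmetic genus of a curve attached to the family. One always has $\widetilde M\geq M$, and equality holds if $H$ is irreducible and $N\geq 2M-1$.

Our second result, Theorem \ref{threal}, is the converse. For $N\geq 2M-1$, every integer between the bounds \eqref{bounds} with their common parity is the crossing number of an irreducible real symmetric pencil of Type $M$. This range contains all cases in which the lower bound is non-negative. So we obtain the exact threshold: \emph{more than $N/2$ independent commuting pencils force a crossing, and $\lfloor N/2\rfloor$ do not.}

Our third result concerns classification. Theorem \ref{thclass} describes all real symmetric families, with their matrix entries, eigenvalues and eigenvectors, in terms of spectral data. For $N\geq\max(3,2M-1)$ we deduce the following, see Theorem \ref{thcount} and Corollary \ref{corrat}.
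\begin{enumerate}
\item An irreducible family of Type $M$ has at most $N+M-2$ \emph{exceptional points} in the upper half-plane, that is, values of $u$ at which some member is not diagonalizable. We call the family \emph{generic} if it attains this bound.
\item Any $N+M-2$ distinct points of the half-plane are the exceptional points of a finite, positive and explicit number of generic families. This proves (OY2) in this range.
\item For $M\geq25$, generic families cannot be parametrized by rational functions of free parameters, in contrast with \eqref{type1}.
\end{enumerate}
We do not determine the exact set of crossing numbers for reducible pencils, or for $N\leq 2M-2$. In the first case $\widetilde M=M$ can fail, and in the second case (OY2) can fail, as we show by examples.

\begin{rem}
The relation between definite matrix pencils and line bundles on real curves is well known. For smooth curves it goes back to B.\,Dubrovin \cite{Dub85} and V.\,Vinnikov \cite{Vin93}; see also \cite{HV07,SV18}. The version with positive Ulrich sheaves is due to M.\,Kummer, E.\,Shamovich and C.\,Hanselka \cite{KS20,HK24}. Theorem \ref{thclass} adapts these constructions to maximal commuting families. The idea that $M-1$ should be a genus is raised in the closing discussion of \cite{OY11}. The main new step is Theorem \ref{thovals}, which bounds the number of closed levels by the type without any genericity assumption. Its proof uses the parity of real divisors on ovals, as in \cite{GH81}.
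\end{rem}

\noindent 1.4.\ {\bf Structure of the paper.}
In Section \ref{sec2} we introduce the commutant of a pencil and compare its genus with the type. Section \ref{sec3} contains the proof of \eqref{bounds}. In Section \ref{sec4} we classify real symmetric families and count the generic ones. In Section \ref{sec5} we construct pencils with prescribed crossing number. Appendix \ref{apptheta} recalls the construction of positive theta characteristics. Appendices \ref{appred} and \ref{appbig} contain the two examples mentioned above.

\section{Pencils and their commutants}\label{sec2}

In this section and the next one, $H$ is an admissible Hermitian pencil of Type $M$.

\subsection{Levels and crossings}\label{seclev}
We regard $u$ as a coordinate on $\Pb^1$. Near $u=\infty$ we replace $H(u)$ by $V+u^{-1}T$, and we set $H(\infty)=V$. An invertible real linear change of the pair $(T,V)$ acts on $u$ by a M\"obius transformation, and it affects none of the integers defined below.

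By Rellich's theorem \cite[Ch.\,II, \S6]{Kat76}, each point of $\RP$ has a complex neighborhood on which
\begin{equation}\label{rellich}
H=\sum_{j=1}^NE_jP_j,\qquad P_iP_j=\delta_{ij}P_j,\qquad \operatorname{rk}P_j=1 .
\end{equation}
Here $E_j$ and $P_j$ are holomorphic, and for real $u$ the $E_j$ are real and the $P_j$ are Hermitian. The functions $E_j$ are pairwise distinct, so the decomposition is unique up to order. We call the germs $(E_j,P_j)$ the \emph{levels} of $H$.

\begin{defn}
The \emph{crossing number} and the \emph{reduced crossing number} of $H$ are
\[
\crs(H)=\sum_{u_o\in\RP}\ \sum_{i<j}\operatorname{ord}_{u_o}(E_i-E_j),\qquad
\crs_0(H)=\sum_{u_o\in\RP}\big(N-\operatorname{card}\operatorname{spec}H(u_o)\big).
\]
\end{defn}

We have $\crs_0(H)\leq\crs(H)$. Equality holds if the levels meet transversally and only two at a time.

\subsection{The spectral curve}
Let $\A\subseteq\sEnd(\Oc_{\Pb^1}^N)$ be the sheaf of regular matrix functions commuting with $H$. Its generic stalk is $F=\C(u)[H]$, a product of fields of total degree $N$ over $\C(u)$. Hence $\A$ is a vector bundle of rank $N$, and a sheaf of reduced commutative algebras. It is stable under the involution $A(u)\mapsto A(\bar u)^*$.

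\begin{defn}
The \emph{spectral curve} of the family $\F(H)$ is $X=\operatorname{Spec}\A$, with its finite map $u\colon X\to\Pb^1$ of degree $N$. We denote by $g=h^1(\A)$ its arithmetic genus.
\end{defn}

The curve $X$ is reduced, and it is irreducible if and only if $H$ is.

\begin{lem}\label{lemA}
\begin{enumerate}
\item Near a point of $\RP$, the projectors $P_1,\dots,P_N$ form a holomorphic frame of $\A$. In particular, over $\RP$ the curve $X$ is smooth and $u$ is unramified.
\item We have $\A\cong\bigoplus_{i=1}^N\Oc(-a_i)$, with $0=a_1<a_2\leq\dots\leq a_N$, and
\[
N-M=\operatorname{card}\{i\colon a_i=1\},\qquad g=\sum_{i\geq2}(a_i-1).
\]
\end{enumerate}
\end{lem}

\begin{proof}
A holomorphic matrix $A$ commuting with $H$ equals $\sum_j\operatorname{tr}(AP_j)P_j$ at the points where $H$ has simple spectrum, hence everywhere. This proves (1).

The space $H^0(\A(k))$ consists of the matrix polynomials of degree at most $k$ which commute with $H$. It vanishes for $k=-1$. It equals $\C I$ for $k=0$, by admissibility. It equals $\F(H)\otimes\C$ for $k=1$. Point (2) follows from the Birkhoff--Grothendieck theorem and \eqref{type}.
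\end{proof}

\subsection{Genus and type}
The second statement below is a form of Clifford's inequality.

\begin{prop}\label{propgenus}
We have $g\geq M-1$. If $H$ is irreducible and $N\geq2M-1$, then $g=M-1$.
\end{prop}

\begin{proof}
Exactly $M-1$ of the integers $a_i$ are at least $2$. Hence $g\geq M-1$, with equality if and only if $a_N\leq2$.

Assume that $H$ is irreducible and $a_N\geq3$. The splitting of $\A$ gives a $\C(u)$-basis $A_1,\dots,A_N$ of the field $F$, with $A_i\in H^0(\A(a_i))$. Let $\lambda\colon F\to\C(u)$ be the last coordinate. It vanishes on $H^0(\A(2))$. The bilinear form $(A,B)\mapsto\lambda(AB)$ is non-degenerate, since $F$ is a field. The span of $A_1,\dots,A_{N-M+1}$ is isotropic, since the products of these elements lie in $H^0(\A(2))$. Therefore $N-M+1\leq N/2$, that is, $N\leq2M-2$.
\end{proof}

\section{Bounds for the number of crossings}\label{sec3}

\subsection{The crossing formula}

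\begin{prop}\label{propformula}
There is an integer $k\geq0$ such that
\[
\crs(H)=\binom{N-1}2-g-2k .
\]
\end{prop}

\begin{proof}
The powers $I,H,\dots,H^{N-1}$ define a generically invertible morphism $\bigoplus_{m=0}^{N-1}\Oc(-m)\to\A$. By Lemma \ref{lemA}, its determinant vanishes on a divisor of degree
\[
\deg\A+\binom N2=-(g+N-1)+\binom N2=\binom{N-1}2-g .
\]
In the frame $P_1,\dots,P_N$, this determinant is the Vandermonde determinant $\prod_{i<j}(E_j-E_i)$. So the part of the divisor supported on $\RP$ has degree $\crs(H)$. The morphism is compatible with the involution of $\A$, so the remaining part consists of conjugate pairs.
\end{proof}

\subsection{Closed levels}
By Lemma \ref{lemA}, the set $u^{-1}(\RP)\subseteq X$ is an unramified covering of the circle $\RP$, whose sheets are the levels. We call its connected components the \emph{closed levels} of $H$. They are obtained by continuing a level analytically, through crossings and through $u=\infty$, until it returns to itself. Let $r$ be their number.

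\begin{thm}\label{thovals}
For every admissible pencil we have $r\leq M$.
\end{thm}

\begin{proof}
Let $\widetilde X$ be the normalization of $X$. It is a disjoint union of compact Riemann surfaces, and it coincides with $X$ over $\RP$. Each $A=A_0+uA_1\in\F(H)$ defines a holomorphic section $E_A$ of $u^*\Oc(1)$ on $\widetilde X$. The values of $E_A$ on a fiber are the eigenvalues of $A(u)$.

\smallskip
{\bf Step 1.} Let $\Gamma_1,\dots,\Gamma_r$ be the closed levels, and let $n_i$ be the degree of $\Gamma_i\to\RP$. Thus $\sum_in_i=N$. Along $\Gamma_i$, the eigenvalue of $A_0\cos\varphi+A_1\sin\varphi$ is a real analytic function $E(\varphi)$ such that
\[
E(\varphi+n_i\pi)=(-1)^{n_i}E(\varphi).
\]
Hence, unless $E_A$ vanishes identically on $\Gamma_i$, its number of zeros on $\Gamma_i$, counted with multiplicity, is congruent to $n_i$ modulo $2$.

\smallskip
{\bf Step 2.} Fix $n_i-1$ distinct points on each $\Gamma_i$, and one point $q\in\widetilde X$ with $u(q)\notin\RP$. The vanishing of $E_A$ at all these points amounts to $N-r+2$ real linear conditions on $A$. Suppose that $r>M$. By \eqref{type}, some $A\neq0$ satisfies them.

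Let $Y$ be a component of $\widetilde X$ on which $E_A\not\equiv0$. By Step 1, $E_A$ has at least $n_i$ zeros on each $\Gamma_i\subseteq Y$. The sum of these $n_i$ is the degree of $u^*\Oc(1)$ on $Y$. So all zeros of $E_A$ on $Y$ lie over $\RP$.

Let $Y_0$ be the union of the components on which $E_A\equiv0$. By what we have just proved, $q\in Y_0$. Since $A\neq0$, we have $Y_0\neq\widetilde X$.

\smallskip
{\bf Step 3.} The characteristic function of $Y_0$ is an idempotent of $F$. It is therefore a rational matrix function $\Pi(u)\neq0,I$ commuting with $H(u)$. For almost all real $u$, the matrix $\Pi(u)$ is an orthogonal projector. Hence $\Pi$ has no pole on $\RP$.

Let $u_o\notin\RP$. By Step 2, there is $\rho>0$ such that, for $u$ near $u_o$, the values of $E_A$ on the fiber are $0$ on $Y_0$ and have modulus larger than $\rho$ outside $Y_0$. Therefore
\[
\Pi(u)=\frac1{2\pi\sqrt{-1}}\oint_{|\zeta|=\rho}(\zeta-A(u))^{-1}\,d\zeta ,
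\]
and $\Pi$ is holomorphic at $u_o$. Thus $\Pi$ is constant, which contradicts admissibility.
\end{proof}

\begin{lem}\label{lemperm}
We have $\crs_0(H)\geq\lceil N/2\rceil-r$.
\end{lem}

\begin{proof}
After a M\"obius transformation, we may assume that $V$ has simple eigenvalues $v_1<\dots<v_N$. Number the levels over $\R$ so that $E_1<\dots<E_N$ for $u\ll0$. For $u\gg0$, let $\sigma(j)$ be the position of $E_j$ in increasing order.

When $u$ passes a point $u_o$, only levels having the same value at $u_o$ can be permuted. A permutation of $m$ objects is a product of at most $m-1$ transpositions. Hence $\sigma$ is a product of at most $\crs_0(H)$ transpositions.

The quotient $E_j(u)/u$ tends to $v_{N+1-j}$ as $u\to-\infty$, and to $v_{\sigma(j)}$ as $u\to+\infty$. So the continuation of the $j$-th level through infinity is the level with index $w\sigma(j)$, where $w(j)=N+1-j$. Thus $r$ is the number of cycles of $w\sigma$. The permutation $w$ has $\lceil N/2\rceil$ cycles, and multiplication by a transposition changes the number of cycles by one.
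\end{proof}

\subsection{The bounds}

\begin{thm}\label{thbounds}
Every admissible Hermitian pencil of Type $M$ satisfies
\[
\Big\lceil \frac N2\Big\rceil-M\ \leq\ \crs_0(H)\ \leq\ \crs(H)\ \leq\ \binom{N-1}{2}-M+1 .
\]
If $H$ is irreducible and $N\geq2M-1$, then $\crs(H)\equiv\lceil N/2\rceil-M \pmod 2$.
\end{thm}

\begin{proof}
The lower bound follows from Theorem \ref{thovals} and Lemma \ref{lemperm}. The upper bound and the congruence follow from Propositions \ref{propgenus} and \ref{propformula}, since $\binom{N-1}2+1\equiv\lceil N/2\rceil\pmod2$.
\end{proof}

\section{Classification of real symmetric families}\label{sec4}

If $H$ is admissible and real symmetric, then so is the commutant in the following sense: every section of $\A$ is a symmetric matrix, being a polynomial in $H$ over $\C(u)$. Hence all members of $\F(H)$ are real symmetric. We classify these families up to conjugation by $O(N)$.

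\subsection{Spectral data}

\begin{defn}\label{defdatum}
A \emph{spectral datum} of degree $N$ is a triple $(X,u,\theta)$ with the following properties.
\begin{enumerate}
\item[(a)] $X$ is a reduced connected complex projective curve with a real structure, and $u\colon X\to\Pb^1$ is a real finite morphism of degree $N$. We set $D=u^*(\infty)$.
\item[(b)] We have $u^{-1}(\RP)=X(\R)$, and at these points $X$ is smooth and $u$ is unramified.
\item[(c)] The functions in $H^0(\Oc_X(D))$ separate the points of a general fiber of $u$.
\item[(d)] $\theta$ is a real torsion-free sheaf of rank one on each component of $X$, with $\sEnd(\theta)=\Oc_X$. It is equipped with a real bilinear product $\theta\times\theta\to\omega_X$, with values in the dualizing sheaf, which induces an isomorphism $\theta\cong\sHom(\theta,\omega_X)$.
\item[(e)] For every real local section $s$ of $\theta$, we have $s^2/du\geq0$ on $X(\R)\setminus D$.
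\end{enumerate}
\end{defn}

If $X$ is smooth, condition (d) says that $\theta$ is a real theta characteristic. In general, we call a sheaf satisfying (d) and (e) a \emph{positive theta characteristic}.

We shall use duality for the finite map $u$, see \cite[Ch.\,III, Ex.\,6.10 and 7.2]{Har77}. The trace $\operatorname{Tr}\colon u_*\omega_X\to\omega_{\Pb^1}$ induces, for every coherent sheaf $\theta$ on $X$, an isomorphism
\begin{equation}\label{duality}
u_*\sHom(\theta,\omega_X)\cong\sHom(u_*\theta,\omega_{\Pb^1}).
\end{equation}

Write $D=p_1+\dots+p_N$. At each $p_l$ we use the local coordinate $z=-1/u$. By (e), we can choose a real local generator $\sqrt{dz}$ of $\theta$ at $p_l$ whose square is $dz$.

\begin{thm}\label{thclass}
Conjugacy classes of real symmetric $N\times N$ families are in bijection with isomorphism classes of spectral data of degree $N$. Under this bijection $X$ is the spectral curve, and the family consists of pencils $H_E$, indexed by the real functions $E\in H^0(\Oc_X(D))$, which are described as follows.

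For each $k$ there is a unique $s_k\in H^0(\theta(D))$ with expansions
\[
s_k=\Big(\frac{\delta_{kl}}z+S_{kl}+O(z)\Big)\sqrt{dz}\qquad\text{at }p_l,\quad l=1,\dots,N .
\]
The matrix $S=(S_{kl})$ is real and skew-symmetric. If $E=d_lu+f_l+O(z)$ at $p_l$, then
\begin{equation}\label{formula}
H_E(u)_{kl}=(f_k+ud_k)\,\delta_{kl}+(d_k-d_l)\,S_{kl}.
\end{equation}
For $p\in X(\R)\setminus D$, the vector $(s_1(p),\dots,s_N(p))$ is an eigenvector of $H_E(u(p))$ with eigenvalue $E(p)$.
\end{thm}

\begin{proof}
{\bf Step 1.} Let $(X,u,\theta)$ be a spectral datum. On the rank $N$ vector bundle $\V=u_*\theta(D)$, consider the symmetric form
\[
\langle s,t\rangle=\operatorname{Tr}(st)/du .
\]
Since $du$ generates $\omega_{\Pb^1}(2\infty)$, this form takes values in $\Oc_{\Pb^1}$. It is non-degenerate by (d) and \eqref{duality}. It is positive definite on the real fibers by (b) and (e).

If $s$ is a real global section of $\V$ vanishing at $\infty$, then the constant $\langle s,s\rangle$ is zero, and so $s=0$. Hence $H^0(\V(-1))=0$. Since $\V$ is self-dual, it has degree $0$. It follows that $\V$ is trivial, with a real orthonormal basis of global sections.

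Multiplication by a real $E\in H^0(\Oc_X(D))$ is a self-adjoint morphism $\V\to\V(\infty)$. In that basis it is a real symmetric pencil $H_E$. By (c), for general $E$ this pencil has simple spectrum at general $u$, and $E$ generates the algebra of rational functions on $X$ over $\C(u)$. A local endomorphism of $\V$ commuting with such an $H_E$ is then $\Oc_X$-linear. So the commutant of $H_E$ is $u_*\sEnd(\theta)=u_*\Oc_X$. Since $X$ is reduced and connected, $H_E$ is admissible. Its spectral curve is $X$, and its family consists of all the pencils $H_{E'}$.

\smallskip
{\bf Step 2.} Conversely, let $H$ be admissible and real symmetric, with spectral curve $X$. Conjugation of matrix entries gives a real structure on $X$. The projectors $P_j(u)$ are real for real $u$, so (a) and (b) follow from Lemma \ref{lemA}. The pencil $H$ itself gives (c).

The $\A$-module $\Oc_{\Pb^1}(-\infty)^N$ equals $u_*\theta$ for a real torsion-free sheaf $\theta$ on $X$. This sheaf has rank one, because $H$ has simple spectrum at general $u$. We have $\sEnd(\theta)=\Oc_X$ by the definition of $\A$. The standard bilinear form, multiplied by $du$, identifies $u_*\theta$ with $\sHom(u_*\theta,\omega_{\Pb^1})$. This identification is $\A$-linear, because the sections of $\A$ are symmetric. By \eqref{duality} we obtain the product required in (d). On the $j$-th level we have $s^2/du=|P_js|^2$, which gives (e). The two constructions are inverse to each other.

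\smallskip
{\bf Step 3.} Since $\V$ is trivial, a global section is determined by its value at $\infty$, which can be arbitrary. This gives the existence, uniqueness and reality of $s_k$. From $du=dz/z^2$ we get
\[
\langle s_k,s_l\rangle=\delta_{kl}+(S_{kl}+S_{lk})\,z+O(z^2).
\]
The left-hand side is constant. Hence the $s_k$ are orthonormal, and $S$ is skew-symmetric.

Write $Es_k=\sum_j(T_{kj}+uV_{kj})s_j$. This identity gives the statement on eigenvectors. Comparing the coefficients of $z^{-2}$ and $z^{-1}$ at $p_l$, we find
\[
V_{kl}=d_k\delta_{kl},\qquad f_k\delta_{kl}-d_lS_{kl}=T_{kl}-d_kS_{kl},
\]
which is \eqref{formula}.
\end{proof}

\begin{rem}
By Serre duality, the vectors $(d_1,\dots,d_N)$ which occur in \eqref{formula} are the real solutions of the linear equations
\[
\sum_{k=1}^Nd_k\,\frac{\omega}{dz}(p_k)=0,\qquad\omega\in H^0(\omega_X).
\]
If $X$ is smooth, then $S_{kl}$ is the value at $(p_k,p_l)$ of the Szeg\H o kernel of $\theta$. It is therefore given by the classical formula in terms of theta functions and the prime form \cite[Ch.\,II]{Fay73}.
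\end{rem}

\begin{ex}
Let $X=\Pb^1$ with coordinate $\lambda$, and let $u=\sum_k\gamma_k^2/(\lambda-\varepsilon_k)$. Then $s_k=\gamma_k\sqrt{-d\lambda}/(\varepsilon_k-\lambda)$, and \eqref{formula} reduces to \eqref{type1}.
\end{ex}

\subsection{Exceptional points as moduli}
Let $\Hb$ be the open upper half-plane. A point $u_o\in\Hb$ is an \emph{exceptional point} of a family if some member is not diagonalizable at $u_o$. A family of Type $M$ is \emph{generic} if its spectral curve is irreducible and it has $N+M-2$ distinct exceptional points.

Let $h(N,b)$ be the number of $b$-tuples of transpositions generating the symmetric group $\mathfrak S_N$, up to simultaneous conjugation. It is positive for $b\geq N-1$.

\begin{thm}\label{thcount}
Let $N\geq\max(3,2M-1)$, and set $b=N+M-2$.
\begin{enumerate}
\item The family of an irreducible real symmetric pencil of Type $M$ has at most $b$ exceptional points.
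\item Every set of $b$ distinct points of $\Hb$ is the set of exceptional points of exactly $2^{M-1}h(N,b)$ generic families of Type $M$, up to conjugation.
\end{enumerate}
In particular, modulo translations of $u$, generic families of Type $M$ depend on $2b-1=2N+2M-5$ real parameters.
\end{thm}

\begin{proof}
Consider a family as in (1). By Proposition \ref{propgenus}, we have $g=M-1$. The discriminant of the trace form of $\A$ is a non-zero section of $(\det\A)^{-2}$, and so it has $2(g+N-1)=2b$ zeros. None of them is real, by Lemma \ref{lemA}. Hence $b$ of them lie in $\Hb$, counted with multiplicity. At an exceptional point the fiber of $\A$ is not semisimple, so the discriminant vanishes there. This proves (1).

If the family is generic, all zeros of the discriminant are simple. The discriminant of $\A$ differs from that of its normalization by the square of the determinant of the inclusion. Hence $X$ is smooth, and $u$ is simply branched, with branch values the exceptional points and their conjugates.

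Now fix a set $B\subset\Hb$ of $b$ points. Consider pairs $(X,u)$ satisfying (a) and (b), with $X$ smooth and $u$ simply branched exactly over $B\cup\bar B$. Such a pair is the double, by Schwarz reflection, of the connected covering $u^{-1}(\Hb\cup\RP)\to\Hb\cup\RP$. Conversely, every connected covering of degree $N$ of this closed disc, simply branched over $B$, can be doubled. By monodromy, there are $h(N,b)$ such coverings. They have no non-trivial automorphism, since $\mathfrak S_N$ has trivial center for $N\geq3$.

By the Riemann--Hurwitz formula, the double has genus $g=b-N+1=M-1$. Since $\deg D=N\geq2g+1$, the divisor $D$ is non-special and very ample. So (c) holds, and $h^0(\Oc_X(D))=N-M+2$. By Lemma \ref{lemtheta}, there are $2^{M-1}$ positive theta characteristics. By Theorem \ref{thclass}, we obtain $2^{M-1}h(N,b)$ pairwise non-conjugate families of Type $M$.

It remains to find their exceptional points. The matrix $H_E(u_o)$ is similar to the operator of multiplication by $E$ on the algebra $\Oc_X/(u-u_o)$. It is diagonalizable if $u_o$ is not a branch value. At a ramification point, very ampleness gives a real $E$ with $dE\neq0$, and then $H_E(u_o)$ has a non-trivial Jordan block. So the set of exceptional points is $B$.
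\end{proof}

\begin{ex}
A generating $(N-1)$-tuple of transpositions is a tree on $N$ vertices with ordered edges. By Cayley's formula, there are $N^{N-3}$ generic families of Type 1 with prescribed exceptional points.
\end{ex}

\subsection{Non-existence of rational parametrizations}

\begin{cor}\label{corrat}
Let $M\geq25$ and $N\geq2M-1$. There is no real symmetric pencil $H(u;t)$, with entries rational in $t\in\R^m$, such that on a non-empty open subset of $\R^m$ its family is generic of Type $M$ and the map sending $t$ to the exceptional points is a submersion.
\end{cor}

\begin{proof}
Suppose that such a pencil exists, and set $g=M-1$. For $t$ in a Zariski dense subset of $\C^m$, the normalization of the curve $\det(E-H(u;t))=0$ is a connected, simply branched covering of $\Pb^1$, of degree $N$ and genus $g$. This condition is constructible. So it holds on a Zariski open set, and we obtain a rational map from $\C^m$ to the corresponding Hurwitz space.

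The branch divisors of these coverings fill an open subset of the real locus of $\operatorname{Sym}^{2b}\Pb^1$, and such a subset is Zariski dense. The Hurwitz space is irreducible, the branch map has finite fibers, and for $N\geq g+1$ the Hurwitz space dominates the moduli space $\mathcal M_g$, see \cite{Ful69}. Hence $\mathcal M_g$ is unirational. But $\mathcal M_g$ is of general type for $g\geq24$, by \cite{HM82,EH87}.
\end{proof}

\section{Pencils with prescribed crossing number}\label{sec5}

\subsection{Unions of conics}
Fix a point $O\in\R\Pb^2$. A real plane curve is \emph{hyperbolic} if it does not contain $O$, and every real line through $O$ meets it in real points only. Real lines avoiding $O$, and ellipses surrounding $O$, are hyperbolic. Set $c=\lceil N/2\rceil$.

\begin{lem}\label{lemconics}
Let $R$ be an even integer with $2(c-1)\leq R\leq\binom N2-\lfloor N/2\rfloor$. There is a hyperbolic curve $Z=Z_1\cup\dots\cup Z_c$ of degree $N$ such that
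\begin{enumerate}
\item each $Z_i$ is a real line or a smooth real conic, and all complex singular points of $Z$ are ordinary nodes;
\item exactly $R$ of the nodes are real;
\item for $i\geq2$, the curve $Z_i$ meets $Z_1\cup\dots\cup Z_{i-1}$ in a real point.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z_1$ be a hyperbolic line if $N$ is odd, and an ellipse around $O$ if $N$ is even. Suppose that $Z'=Z_1\cup\dots\cup Z_{i-1}$ has been constructed. Let $m_i$ be its degree, and let $1\leq s_i\leq m_i$.

A general real line through $O$ meets $Z'$ transversally in $m_i$ real points. Choose a segment of this line, with endpoints outside $Z'$, whose interior contains $O$ and exactly $s_i$ of these points. In an affine chart containing the segment, take a thin ellipse with the segment as major axis. It surrounds $O$, and it meets $Z'(\R)$ transversally in exactly $2s_i$ points. After a small real perturbation, it is transversal to $Z'$ also over $\C$. Call it $Z_i$.

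The resulting curve has $2\sum_{i\geq2}s_i$ real nodes. This number takes all even values from $2(c-1)$ to $2\sum_{i\geq2}m_i=\binom N2-\lfloor N/2\rfloor$.
\end{proof}

\subsection{Smoothing of nodes}
We need the following classical result.

\begin{thm}[{Brusotti \cite{Bru21}; see \cite[\S5.5]{BR90}}]\label{thbru}
Let $Z$ be a real plane curve, possibly reducible, whose complex singular points are ordinary nodes. For each real node, choose either to keep it or to smooth it in one of the two possible ways. There are real curves of the same degree, arbitrarily close to $Z$, which realize these choices and keep all non-real nodes.\qed
\end{thm}

\begin{thm}\label{threal}
Let $N\geq\max(2,2M-1)$, and let $n$ be an integer such that
\[
\Big\lceil \frac N2\Big\rceil-M\leq n\leq\binom{N-1}2-M+1,\qquad n\equiv\Big\lceil \frac N2\Big\rceil-M\pmod2 .
\]
There is an irreducible real symmetric pencil $H$ of Type $M$ with $\crs_0(H)=\crs(H)=n$.
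\end{thm}

\begin{proof}
Set $g=M-1$ and $R=n+g+c-1$. By the assumptions, $n\geq0$, and $R$ is an even integer in the range of Lemma \ref{lemconics}. Let $Z$ be the curve given by that lemma. Select $g+c-1$ of its real nodes, including, for each $i\geq2$, a point of $Z_i\cap(Z_1\cup\dots\cup Z_{i-1})$.

Choose coordinates $[1:u:E]$ with $O=[0:0:1]$, such that the line at infinity is transversal to $Z$. No branch of $Z(\R)$ is tangent to a line through $O$. By the Weierstrass preparation theorem, near a real node every real curve close to $Z$ has an equation
\[
(E-\beta(u))^2=\Delta(u),
\]
where $\Delta$ has a non-degenerate local minimum. For $Z$ the minimum value is $0$, and the two smoothings correspond to its two possible signs. By Theorem \ref{thbru}, there is a nearby curve $Z^\ast$ for which the minimum is positive at the selected nodes, while all other nodes persist.

Near each real node we have $\Delta\geq0$. Elsewhere, the real lines through $O$ meet $Z$ transversally. Hence $Z^\ast$ is hyperbolic. It has exactly $n$ real nodes, each with two real branches, and all its real branches are transversal to the lines through $O$.

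Topologically, the normalization $X$ of $Z^\ast$ is obtained from $c$ spheres by attaching $g+c-1$ necks. By our selection it is connected, so it has genus $g$. The pair $(X,u)$ satisfies (a) and (b) of Definition \ref{defdatum}. The coordinate $E$ lies in $H^0(\Oc_X(D))$ and gives (c). Lemma \ref{lemtheta} provides a positive theta characteristic.

Let $H=H_E$ be the pencil of Theorem \ref{thclass}. Its characteristic polynomial is an equation of the irreducible curve $Z^\ast$. Its crossings are therefore the $n$ real nodes. Finally, $N\geq2g+1$ gives $h^0(\Oc_X(D))=N-g+1=N-M+2$, so $H$ has Type $M$.
\end{proof}

\begin{cor}
If the family of an admissible pencil has more than $N/2$ independent members modulo $I$ and $uI$, then the levels of the pencil cross. For every $N\geq2$ there is an admissible pencil without crossings whose family has $\lfloor N/2\rfloor$ such members.
\end{cor}

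\begin{proof}
The lower bound in Theorem \ref{thbounds} equals $(N-M)-\lfloor N/2\rfloor$. For the second statement, apply Theorem \ref{threal} with $M=\lceil N/2\rceil$ and $n=0$.
\end{proof}

\begin{ex}
For $M=1$, the crossing numbers are $1,3$ if $N=4$, and $2,4,6$ if $N=5$, in agreement with \cite{YS13}. For $M=2$, crossings can be avoided if $N=4$, as found in \cite{OWY09}. They are unavoidable for all $N\geq5$.
\end{ex}

\appendix
\section{}

\subsection{Positive theta characteristics}\label{apptheta}
For smooth curves the next lemma is classical, see \cite[Ch.\,VI]{Fay73} and \cite{Vin93}. We include a proof which also covers nodes.

\begin{lem}\label{lemtheta}
Let $(X,u)$ satisfy (a) and (b) of Definition \ref{defdatum}. If $X$ has at most nodes, it carries a positive theta characteristic. If $X$ is smooth of genus $g$, there are exactly $2^g$ of them, up to real isomorphisms preserving the product.
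\end{lem}

\begin{proof}
Set $X^+=u^{-1}(\Hb\cup\RP)$. Let $U$ be the union of $X^+$ and a thin collar of $X(\R)$, invariant under conjugation. The complex curve $U$ has no compact irreducible component, so every holomorphic line bundle on it is trivial. In particular, $\omega_X|_U$ has a square root $\theta^+$.

Near a real point, choose a real coordinate $z$ increasing with $u$, and a generator $\sqrt{dz}$ of $\theta^+$ with square $dz$. The rule
\[
\phi(z)\sqrt{dz}\mapsto\overline{\phi(\bar z)}\sqrt{dz}
\]
does not depend on these choices. It defines a real structure on $\theta^+$ over the collar. Using it to glue $\theta^+$ to its conjugate, we obtain a real line bundle $\theta$ on $X$, with $\theta^2\cong\omega_X$, which satisfies (e).

Conversely, condition (e) forces this rule on the collar. So a positive theta characteristic on a smooth curve is determined by the square root it induces on $U$. These square roots form a torsor over $H^1(X^+,\mathbb Z/2)$. The surface $X^+$ is connected, has non-empty boundary, and has Euler characteristic $1-g$. Hence this group has order $2^g$.
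\end{proof}

\subsection{The case of a reducible spectral curve}\label{appred}
We show that irreducibility is needed in Proposition \ref{propgenus}, and in the congruence of Theorem \ref{thbounds}, however large $N$ is.

Let $N\geq6$. Let $(X_1,u)$ be the spectral curve of a general real symmetric $4\times4$ pencil, which is a smooth plane quartic. Let $X_2=\Pb^1$, with $u=\sum_{k=1}^{N-4}(\lambda-k)^{-1}$. Choose non-real points $q_i\in X_i$ with $u(q_1)=u(q_2)$. Let $X$ be the nodal curve obtained by identifying $q_1$ with $q_2$, and $\bar q_1$ with $\bar q_2$. It has arithmetic genus $4$.

Combinations of $1$ and $u$ take arbitrary values at the two nodes. Hence
\[
h^0(\Oc_X(D))=3+(N-3)-2=N-2,
\]
and every section of $\Oc(D)$ on $X_1$ or on $X_2$ extends to $X$. Moreover, some non-zero section vanishes on $X_1$. So (c) holds. By Lemma \ref{lemtheta} and Theorem \ref{thclass}, we get a family of Type $M=4$ with $g=4$. By Proposition \ref{propformula}, its admissible members satisfy (OY1) with $\widetilde M=5$, and not with $\widetilde M=4$.

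\subsection{Failure of the parameter count for large type}\label{appbig}
Let $N=2m$, and let $T,V$ be real positive semidefinite matrices of rank $m$, with $T+V$ invertible. For some $G\in GL(N,\R)$ we have
\[
H(u)=G\begin{pmatrix}I_m&0\\0&uI_m\end{pmatrix}G^T,\qquad
uH(u)^{-1}=(G^T)^{-1}\begin{pmatrix}uI_m&0\\0&I_m\end{pmatrix}G^{-1}.
\]
So $uH(u)^{-1}$ is a pencil commuting with $H$.

For general $G$ the pencil $H$ is admissible. Indeed, both conditions are Zariski open in $G$. Simple spectrum occurs for diagonal $G$. Constant symmetries are absent for
\[
V=\begin{pmatrix}\Lambda&0\\0&0\end{pmatrix},\qquad
T=\begin{pmatrix}J\Lambda^{-1}J&J\\J&\Lambda\end{pmatrix},
\]
where $\Lambda=\diag(1,\dots,m)$ and all entries of $J$ equal $1$. For $N\geq4$, an admissible $H$ satisfies no quadratic equation over $\C(u)$. Hence $uH^{-1}$ is independent of $I$, $uI$ and $H$, and the type is at most $N-2$.

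Up to orthogonal conjugation, these pencils depend on
\[
2\Big(Nm-\binom m2\Big)-\binom N2=\frac{N^2}4+N
\]
parameters. If families of each Type $M$ depended on at most $2N+2M-5$ parameters modulo translations of $u$, then pencils of Type $M\leq N-2$ would depend on at most
\[
(2N+2M-4)+(N-M+2)\leq4N-4
\]
parameters. This is false for even $N\geq12$.

\end{document}
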